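\documentclass{article}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\tot}[1]{\left\langle #1\right\rangle}

\title{Reconfiguring Proportional Committees via Affordable Completions:\\
The Optimal Approximation of EJR for Large Committees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When one committee is turned into another by exchanging one member at a time, the committees along the way should remain proportional. Dong et al.\ (2025) showed that this is not always possible for \emph{extended justified representation} (EJR), and that it becomes possible if the intermediate committees only need to satisfy a $4$-approximation of EJR. They left open whether a $2$-approximation suffices. We prove that it does for every sufficiently large committee size, whatever the numbers of voters and candidates, and that no smaller constant works. For arbitrary committee sizes, we lower the factor from $4$ to $3$. Our proofs build on the \emph{affordable} committees of Brill and Peters (2024). We dismantle the initial committee, complete what is left with candidates that the voters pay for, and use the unspent seats as room for passing from one completion to the next.
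\end{abstract}

\section{Introduction}

In approval-based multiwinner voting, $k$ candidates are chosen on the basis of the voters' approval ballots \citep{LaSk23}. A standard fairness requirement for the resulting committee is \emph{extended justified representation (EJR)}: every group that is large and like-minded enough to deserve $\ell$ seats must contain a voter who approves $\ell$ committee members \citep{ABC17}. An election usually admits many EJR committees, and one may wish to move from one of them to another. If the committee is a product catalog or a sitting board, this has to happen gradually.

The study of such transitions was begun by \citet{CHS24}, who bound the loss in score along the way. \citet{DFPS25} asked for proportionality instead. They found EJR committees from which every single swap destroys EJR, so some relaxation is unavoidable. For the weaker axiom of \emph{justified representation (JR)}, they showed that any two JR committees are connected through committees satisfying a $2$-approximation of JR, and that the factor $2$ is optimal. For EJR they obtained the factor $4$, and they posed the question whether any two EJR committees can be connected through $2$-EJR committees.

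\paragraph{Our Contribution}
We answer this question affirmatively for all sufficiently large $k$ (Theorem~\ref{thm:two}). The result is tight, since the factor cannot be smaller than $2-5/\sqrt{k}$ (Theorem~\ref{thm:lower}). For every $k$, we show that the factor $3$ suffices (Theorem~\ref{thm:three}). The threshold on $k$ in Theorem~\ref{thm:two} is an absolute constant, but our estimates make it very large. Below it, we do not decide whether $2$ suffices.

Our starting point is an idea of \citet{BrPe24}. They establish proportionality with an \emph{affordable} partial committee, whose members are paid for by their approvers, and spend the remaining seats on welfare or coverage. We spend the remaining seats on movement. After deleting $s$ members of an EJR committee, we restore $2$-EJR with candidates that the voters pay for. With a suitable deletion order and suitable prices, this uses only $s-\Omega(s^2/k)$ of the $s$ vacant seats, up to a lower-order term. Our main lemma (Lemma~\ref{lem:exchange}) shows that few spare seats are enough to pass between two such completions, even if they have no new candidate in common.

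\paragraph{Related Work}
The closest work is that of \citet{DFPS25}. Deleting members in an order that keeps the voters' losses small, and charging repairs to these losses, is the idea behind their result for JR. They also use affordability to connect the outputs of several voting rules within JR. Affordability is a weakening of priceability \citep{PeSk20}, and our completions, together with their payment analysis, adapt the Greedy Justified Candidate Rule \citep{BrPe23}. \citet{DoPe26} study reconfiguration for ranked ballots, and \citet{DoPe25} maintain proportional committees while the candidate set changes.

\section{Preliminaries}

An instance consists of candidates $C$, voters $N=[n]$, ballots $A_i\subseteq C$, and a size $k\le|C|$. A \emph{committee} is a set of exactly $k$ candidates, and a \emph{partial committee} has at most $k$. For $V\subseteq C$, let $u_i(V)=|A_i\cap V|$. We give every voter weight $k/n$. Thus, a group $S$ has weight $\mu(S)=|S|k/n$, and we abbreviate $\tot{x_i}=\frac kn\sum_{i\in N}x_i$. We write $x_+=\max(x,0)$ and $h_k=1+\frac12+\dots+\frac1k$.

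\paragraph{Proportionality Axioms}
We follow the definitions of \citet{DFPS25}. A group $S$ is \emph{$\beta$-cohesive} if $\mu(S)\ge\beta$ and $|\bigcap_{i\in S}A_i|\ge\beta$. Fix $\alpha\ge1$. A \emph{violation} of $V$ at \emph{level} $\ell\in[k]$ is an $\alpha\ell$-cohesive group $S$ with $u_i(V)<\ell$ for all $i\in S$. The set $V$ satisfies \emph{$\alpha$-EJR} if it has no violation, and EJR is $1$-EJR. Enlarging $V$ never creates a violation.

If $S$ is a violation of $V$ at level $\ell$, some candidate approved by all of $S$ lies outside $V$. Adding such a candidate is a \emph{repair} at level $\ell$. A repair of $V$ is also a repair of every subset of $V$.

\paragraph{Reconfiguration}
A \emph{swap} replaces one committee member by another candidate. Two committees are \emph{connected in $\alpha$-EJR} if a sequence of swaps turns one into the other and all committees on the way satisfy $\alpha$-EJR. Let $\alpha^*(k)$ be the infimum of all $\alpha$ such that, in every instance with committee size $k$, any two EJR committees are connected in $\alpha$-EJR.

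It is more convenient to work with partial committees. Two partial committees $V,V'$ satisfying $\alpha$-EJR are \emph{adjacent} if $|V\cup V'|\le k+1$. They are \emph{linked} if they are joined by a sequence in which consecutive sets are adjacent.

\begin{observation}\label{obs:link}
Linked committees are connected in $\alpha$-EJR.
\end{observation}
\begin{proof}
All committees containing a fixed $\alpha$-EJR set $V$ are connected, by swaps outside $V$. Let $V,V'$ be adjacent. If $|V\cup V'|\le k$, some committee contains both. Otherwise, there are $c\in V'\setminus V$ and $d\in V\setminus V'$. Deleting $c$ from $V\cup V'$ gives a committee containing $V$, deleting $d$ gives one containing $V'$, and the two differ by a swap.
\end{proof}

\section{Affordable Completions}

In this section, $\alpha\in\{2,3\}$, the committee $W$ satisfies EJR, and $g_i=u_i(W)$. We need a version of affordability in which a base set is free of charge and budgets vary between voters.

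\begin{definition}
A set $X\supseteq H$ is \emph{affordable over $H$} with budgets $(\beta_i)_{i\in N}$ if the voters can make payments to candidates they approve such that every candidate in $X\setminus H$ receives at least $1$ and voter $i$ spends at most $\beta_i k/n$.
\end{definition}

In this case $|X\setminus H|\le\tot{\beta_i}$. The notion of \citet{BrPe24} corresponds to $H=\emptyset$ and $\beta_i=1$. What a voter pays for a repair will depend on its level and on her utility in $W$.

\begin{definition}
A \emph{tariff} assigns a price $y(\ell,g)\in[0,2/\ell]$ to every level $\ell\in[k]$ and integer $g\ge0$, such that $y$ is nondecreasing in $g$ and $\sum_{g=0}^{\alpha\ell-1}y(\ell,g)\ge1$ for all $\ell$. Its \emph{charge} is
\[
\chi(w,g)=\max_{\ell\in[k]}\,(\ell-w)_+\,y(\ell,g).
\]
\end{definition}

Every tariff raises enough money for a repair. The argument is the one that bounds the average satisfaction of cohesive groups under EJR \citep{SEL17}.

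\begin{observation}\label{obs:pay}
If $y$ is a tariff and $S$ is $\alpha\ell$-cohesive, then $\frac kn\sum_{i\in S}y(\ell,g_i)\ge1$.
\end{observation}
\begin{proof}
For $1\le j<\alpha\ell$, the voters in $S$ with $g_i<j$ have weight less than $j$, as otherwise $W$ violates EJR. So those with $g_i\ge j$ have weight at least $\alpha\ell-j$. The sum is therefore at least
\[
\alpha\ell\, y(\ell,0)+\sum_{j=1}^{\alpha\ell-1}(\alpha\ell-j)\bigl(y(\ell,j)-y(\ell,j-1)\bigr)=\sum_{g=0}^{\alpha\ell-1}y(\ell,g)\ge1.\qedhere
\]
\end{proof}

\paragraph{Completions}
Fix $\varepsilon\ge0$. We partition $[k]$ into \emph{blocks} by repeatedly taking the smallest remaining level $a$ together with all further levels up to $(1+\varepsilon)a$. Number the blocks $I_1,\dots,I_r$ from the highest to the lowest. For $\varepsilon>0$, we have $r\le1+\log_{1+\varepsilon}k$.

A \emph{completion} of $H\subseteq C$ is obtained by going through $j=1,\dots,r$ and making repairs at levels in $I_j$, in any order, until none is possible. Completions satisfy $\alpha$-EJR. They may have fewer than $k$ members, and they depend neither on $W$ nor on a tariff.

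To bound their size, fix a tariff $y$. In block $j$, a voter's $u$-th approved candidate has price
\[
\pi_j(u,g)=\max\{y(\ell,g):\ell\in I_j,\ \ell\ge u\},
\]
which is $0$ if there is no such $\ell$. Let $f_j(V)=\bigl\langle\sum_{u=1}^{u_i(V)}\pi_j(u,g_i)\bigr\rangle$. Since $\pi_j$ is nonnegative and nonincreasing in $u$, the function $f_j$ is monotone and submodular. By Observation~\ref{obs:pay}, a repair at a level in $I_j$ raises $f_j$ by at least $1$. The most that can be paid from block $j$ onwards is
\[
b_j(H)=\max\Bigl\{\sum_{t=j}^r\bigl(f_t(V_t)-f_t(V_{t-1})\bigr): H=V_{j-1}\subseteq V_j\subseteq\dots\subseteq V_r\subseteq C\Bigr\}.
\]
We set $b_{r+1}=0$ and $b=b_1$. For repairs made in an arbitrary order, we use the potential
\[
\Phi(V)=\Bigl\langle\sum_{u=u_i(V)+1}^{k}\ \max_{u\le\ell\le k}y(\ell,g_i)\Bigr\rangle .
\]

\begin{lemma}\label{lem:budget}
For every tariff and every $H\subseteq C$, the following hold.
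\begin{enumerate}
\item[(a)] Every completion of $H$ is affordable over $H$ with budgets $\beta_i=\chi(u_i(H),g_i)+2\varepsilon$. Moreover, $b(H)\le\tot{\beta_i}$.
\item[(b)] Every repair lowers $\Phi$ by at least $1$. Moreover, $b(H)\le\Phi(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a chain $H=V_0\subseteq\dots\subseteq V_r$ and a voter $i$, and put $w=u_i(H)$. Her contribution to $\sum_t(f_t(V_t)-f_t(V_{t-1}))$ is $k/n$ times a sum with one term $\pi_t(u,g_i)$ for each $u$ with $w<u\le u_i(V_r)$. Here $t$ is determined by $u_i(V_{t-1})<u\le u_i(V_t)$.

Suppose that $T\ge1$ of these terms are positive. The last of them has $u\ge w+T$, and this $u$ is at most the largest level in its block. Each positive term equals $y(\ell,g_i)$ for some $\ell>w$ in that block or a higher one, so $w+T\le(1+\varepsilon)\ell$. The term is thus at most $((1+\varepsilon)\ell-w)\,y(\ell,g_i)/T\le\beta_i/T$, and the terms sum to at most $\beta_i$. This bounds $b(H)$. For the chain traced by a completion, the terms are payments that give every repair at least $1$, which proves (a).

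Each term is also at most the corresponding summand of $\Phi(H)$, so $b(H)\le\Phi(H)$. Finally, in a repair at level $\ell$, each voter $i$ of the violation loses a summand that is at least $y(\ell,g_i)$. Observation~\ref{obs:pay} now gives (b).
\end{proof}

The order of the repairs matters, and this is the main difference between EJR and JR.

\begin{example}\label{exp:order}
Let $\alpha=2$ and $\varepsilon=0$, and let $y(\ell,g)$ be $1/\ell$ for $g\ge\ell$ and $0$ otherwise. Consider a voter with $g_i=2$ who has lost both of her committee members. In a completion, she pays at most $\chi(0,2)=1$. If a repair at level $1$ is followed by one at level $2$, however, she may pay $1+\frac12$. To avoid this, earlier repairs at low levels have to be undone when repairs at higher levels arrive.
\end{example}

The next lemma shows that this can be done with three spare seats per block.

\begin{lemma}\label{lem:exchange}
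Let $H\subseteq H'$ with $|H'\setminus H|\le1$, and let $X$ and $X'$ be completions of $H$ and $H'$. If $|H|+b(H)+3r+1\le k$ for some tariff, then $X$ and $X'$ are linked.
\end{lemma}
\begin{proof}
A \emph{walk} is a sequence of sets in which consecutive sets differ in at most one candidate. A set is \emph{$j$-clean} if it has no violation at a level in $I_j$. A \emph{$j$-completion} is formed like a completion, but only processes the blocks $j,\dots,r$. We prove the following by downward induction on $j$. The case $j=1$ is the lemma.

\begin{quote}
For all $H\subseteq H'$ with $|H'\setminus H|\le1$, there is a walk from any $j$-completion $X$ of $H$ to any $j$-completion $X'$ of $H'$ whose sets contain $H$, are $t$-clean for all $t\ge j$, and have size at most $|H|+b_j(H)+3(r+1-j)+1$.
\end{quote}

For $j=r+1$, take the walk $H,H'$. Now let $j\le r$, and let $G$ and $G'$ be the sets reached after block $j$ in the constructions of $X$ and $X'$. Put $\psi(V)=f_j(V)-|V|$. Adding a candidate lowers $\psi$ by at most $1$, and a repair in block $j$ does not lower it.

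\smallskip
\textbf{Step 1: a walk from $G$ to $G'$ through $j$-clean sets $V\supseteq H$ with $\psi(V)\ge\psi(H)-3$.}
Let $Z_0=H$ and $Z_1=H'$, and let $Z_1\subset\dots\subset Z_q=G'$ be the sets through which $G'$ was built. All of them have $\psi(Z_t)\ge\psi(H)-1$. We walk through $j$-clean sets $Y_t\supseteq Z_t$ with $\psi(Y_t)\ge\psi(H)-1$, starting at $Y_0=G$.

Given $Y_{t-1}$, move to $Y=Y_{t-1}\cup Z_t$. This adds at most one candidate, so $\psi(Y)\ge\psi(H)-2$. As long as some $d\in Y\setminus Z_t$ has $\psi(Y\setminus\{d\})>\psi(Y)$, do the following. Starting from $V_0=Y\setminus\{d\}$, make repairs in block $j$ until none is possible, and let $V_0\subset\dots\subset V_m$ be the resulting sets. Walk through
\[
Y=V_0\cup\{d\},\quad V_1\cup\{d\},\quad\dots,\quad V_m\cup\{d\},\quad V_m,
\]
and replace $Y$ by $V_m$. The set $V_m$ is $j$-clean by construction, and the others are $j$-clean because they contain the old $Y$. On all of them, $\psi$ is at least $\psi(V_0)-1\ge\psi(H)-3$. Each round strictly increases $\psi(Y)$, so the loop ends. Let $Y_t$ be the final $Y$.

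Every $d\in Y_t\setminus Z_t$ now satisfies $f_j(Y_t)-f_j(Y_t\setminus\{d\})\ge1$. By submodularity,
\begin{equation}\label{eq:between}
\psi(V)\ge\psi(Z_t)\ge\psi(H)-1\qquad\text{whenever }Z_t\subseteq V\subseteq Y_t .
\end{equation}
In particular, this holds for $V=Y_t$. Having reached $Y_q$, delete the members of $Y_q\setminus G'$ one by one. The sets obtained contain $G'$, so they are $j$-clean, and they satisfy \eqref{eq:between}.

\smallskip
\textbf{Step 2: adding the lower blocks.}
Choose a $(j+1)$-completion for every position of this walk, taking $X$ for the first and $X'$ for the last. Consider two consecutive sets of the walk, and let $K$ be the smaller one. By induction, there is a walk between their chosen completions whose sets contain $K$ and are $t$-clean for all $t>j$. Since they contain $K$, they also contain $H$ and are $j$-clean. Their size is at most $|K|+b_{j+1}(K)+3(r-j)+1$. The definition of $b_j$ gives $b_j(H)\ge f_j(K)-f_j(H)+b_{j+1}(K)$, and hence
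\[
|K|+b_{j+1}(K)\le|H|+b_j(H)+\psi(H)-\psi(K)\le|H|+b_j(H)+3 .
\]
Concatenating these walks completes the induction.
\end{proof}

\section{Reconfiguration Guarantees}

Both of our upper bounds shrink $W$ along a chain $W=W_0\supset W_1\supset\dots\supset W_k=\emptyset$ with $|W_s|=k-s$. When $s$ is fixed, we write $w_i=u_i(W_s)$ and call $\lambda_i=(g_i-w_i)/g_i$ the \emph{loss} of voter $i$, with $\lambda_i=0$ if $g_i=0$. The goal is to link $W$ to a prescribed completion of the empty set. As that set does not depend on $W$, any two EJR committees are then linked to each other, and Observation~\ref{obs:link} applies.

\subsection{Arbitrary Committee Sizes}

For $\alpha=3$, completions are so small that two of them fit into the committee at once.

\begin{theorem}\label{thm:three}
For every $k$, any two EJR committees are connected in $3$-EJR.
\end{theorem}
\begin{proof}
Give each $d\in W$ the share $\frac kn\sum_{i:\,d\in A_i}1/g_i$. The $k$ shares sum to at most $k$. If we delete the members in order of increasing share, then $\tot{\lambda_i}$ is the sum of the $s$ smallest shares, and so it is at most $s$.

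Take $\varepsilon=0$ and the tariff with $y(\ell,g)=1/(2\ell)$ for $g\ge\ell$ and $y(\ell,g)=0$ otherwise. Since $(\ell-w_i)/\ell\le\lambda_i$ for $\ell\le g_i$, we have $\chi(w_i,g_i)\le\lambda_i/2$. By Lemma~\ref{lem:budget}(a), every completion $X_s$ of $W_s$ has $|X_s\setminus W_s|\le s/2$. Thus
\[
|X_{s-1}\cup X_s|\le(k-s+1)+\tfrac{s-1}{2}+\tfrac s2<k+1,
\]
so $X_{s-1}$ and $X_s$ are adjacent. This links $X_0=W$ to any completion $X_k$ of the empty set.
\end{proof}

\citet{DFPS25} proved that no constant below $2$ works for JR. We give a quantitative counterpart for EJR.

\begin{theorem}\label{thm:lower}
For every $k\ge2$, we have $\alpha^*(k)\ge2-5/\sqrt k$.
\end{theorem}
\begin{proof}
Let $z=\lceil\sqrt k\rceil$. The voters form disjoint groups $P_1,\dots,P_k,U_1,\dots,U_z$ of $z$ voters each, so every group has weight $k/(k+z)<1$. Let $P=\bigcup_jP_j$. Candidate $d_j$ is approved exactly by $P_j$. For each $t\in[z]$ and each $T\subseteq P$ with $|T|=z-1$, two further candidates are approved exactly by $U_t\cup T$.

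Let $W=\{d_1,\dots,d_k\}$. Let $W'$ consist of one candidate approved by $U_t$ for each $t$, together with $k-z$ members of $W$. No group is $2$-cohesive, and under either committee, every candidate has at most $z$ approvers with utility zero. Hence both committees satisfy EJR.

Every sequence of swaps from $W$ to $W'$ visits a committee $K$ with exactly $z-1$ members outside $W$. In $K$, some group $U_t$ has utility zero, and so do at least $z(z-1)-(z-1)^2=z-1$ voters in $P$. Together, $U_t$ and $z-1$ such voters approve two common candidates and have weight
\[
\beta=\Bigl(2-\frac1z\Bigr)\frac{k}{k+z}\ge2-\frac1z-\frac{2z}{k}\ge2-\frac5{\sqrt k}.
\]
Therefore, $K$ violates $\alpha$-EJR whenever $1\le\alpha\le\beta$.
\end{proof}

\subsection{Large Committees}

From now on, $\alpha=2$. The tariff of Example~\ref{exp:order} charges each voter her full loss, which may leave no seat to spare. To do better, we choose a deletion order under which few voters lose much. For $s\in[k]$, let $p=s/k$. For a voter with $g_i\ge3$, let
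\[
\kappa_i=\frac{(g_i-w_i)(g_i-w_i-1)}{g_i(g_i-1)}\qquad\text{and}\qquad q_i=\frac{39}{40}\lambda_i+\frac{\kappa_i}{40p}.
\]
For all other voters, let $q_i=\lambda_i$. Finally, let $U=\mu(\{i:g_i=0\})$.

\begin{lemma}\label{lem:order}
The chain can be chosen such that $\tot{q_i}\le p(k-U)$ for all $s\in[k]$.
\end{lemma}
\begin{proof}
We build the chain backwards. For $s=k$, equality holds. Suppose that the inequality holds for some $s\ge2$, and put back one of the $s$ deleted members uniformly at random. This multiplies $p$ by $\frac{s-1}{s}$. In expectation, it multiplies $\lambda_i$ by $\frac{s-1}{s}$ and $\kappa_i$ by $\frac{s-2}{s}$, and thus $\kappa_i/p$ by $\frac{s-2}{s-1}\le\frac{s-1}{s}$. So some choice of $W_{s-1}$ preserves the inequality.
\end{proof}

Fix such a chain. Only voters who have lost at least two members have $\kappa_i>0$, and the following prices are designed to charge only them. For $\ell\ge2$, let
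\[
\theta(\ell,g)=\frac{2\min\{(g-\ell)_+,\ \ell-1\}}{\ell(\ell-1)} .
\]
This function is nondecreasing in $g$, is at most $2/\ell$, vanishes for $g\le2$, and satisfies $\sum_{g=0}^{2\ell-1}\theta(\ell,g)=1$.

\begin{lemma}\label{lem:theta}
If $g_i\ge3$, then $(\ell-w_i)_+\,\theta(\ell,g_i)$ is at most $3\kappa_i$ for $\ell=2$, and at most $\frac{20}{9}\kappa_i$ for $\ell\ge3$.
\end{lemma}
\begin{proof}
We may assume $w_i<\ell<g_i$. For fixed $w_i$, the value $\kappa_i$ is nondecreasing in $g_i$, while $\theta$ is constant for $g_i\ge2\ell-1$. So we may also assume $g_i=\ell+e$ with $1\le e\le\ell-1$. With $d=\ell-w_i$,
\[
\frac{d\,\theta(\ell,g_i)}{\kappa_i}=\frac{2de}{(d+e)(d+e-1)}\cdot\Bigl(1+\frac e\ell\Bigr)\Bigl(1+\frac e{\ell-1}\Bigr).
\]
As $(d+e)(d+e-1)-2d(2e-1)=(d-e)(d-e+1)\ge0$, the fraction is at most $e/(2e-1)$. For $e=1$, the product is therefore at most $(\ell+1)/(\ell-1)$, which is $3$ for $\ell=2$ and at most $2$ otherwise. For $e\ge2$, we use $\ell\ge e+1$ to bound it by
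\[
\frac{e}{2e-1}\cdot\frac{2(2e+1)}{e+1}=2+\frac{2}{(2e-1)(e+1)}\le\frac{20}{9}.\qedhere
\]
\end{proof}

We can now show that the voters need fewer seats than have been vacated. Let $\sigma(s)=s^2/(2000k)$.

\begin{lemma}\label{lem:spare}
Let $s\in[k]$.
\begin{enumerate}
\item[(a)] If $s\le k/(200h_k)$, there is a tariff with $\Phi(W_s)\le s-\sigma(s)$.
\item[(b)] There is a tariff with $\tot{\chi(w_i,g_i)}\le s-\sigma(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=p/2000$. Suppose that each voter with $g_i=0$ contributes at most $\eta$ to the quantity in question, and each other voter at most $(1-\eta)q_i$. By Lemma~\ref{lem:order} and $\eta\le(1-\eta)p$, the total is then at most
\begin{equation}\label{eq:total}
\eta U+(1-\eta)p(k-U)\le(1-\eta)s=s-\sigma(s).
\end{equation}
In (a) and in Case~1 below, we verify these individual bounds. Both tariffs have $y(1,0)=\eta$ and $y(1,g)=1-\eta$ for $g\ge1$.

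\smallskip
(a) Set $y(\ell,g)=\theta(\ell,g)$ for $\ell\ge2$. Voters with $g_i\le2$ only pay at level $1$. They contribute $\eta$ if $g_i=0$, and at most $(1-\eta)\lambda_i$ otherwise. Now let $g_i\ge3$ and $\ell\ge u>w_i$. Then $y(\ell,g_i)\le3\kappa_i/(u-w_i)$. For $\ell\ge2$ this follows from Lemma~\ref{lem:theta}, and for $\ell=1$ it holds because $w_i=0$ and $\kappa_i=1$. Summing over $u$, the voter contributes at most $3h_k\kappa_i$. Since $1/(40p)\ge5h_k$, this is at most $(1-\eta)q_i$.

\smallskip
(b) \textbf{Case 1:} $p\le0.44$. Let $y(2,g)$ be $0$ for $g\le1$, be $0.5(1-\eta)$ for $g=2$, and be $0.51(1-\eta)$ for $g\ge3$. For $\ell\ge3$, let $y(\ell,g)=0$ if $g<\ell$, and
\[
y(\ell,g)=(1-\eta)\Bigl(\frac{39}{40\ell}+\frac{1.02}{40}\,\theta(\ell,g)\Bigr)\qquad\text{if }g\ge\ell .
\]
The sum $\sum_{g<2\ell}y(\ell,g)$ is $1.01(1-\eta)$ for $\ell=2$ and $1.0005(1-\eta)$ for $\ell\ge3$. As $\eta\le0.00022$, this is a tariff.

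The charge is $\eta$ if $g_i=0$, and at most $(1-\eta)\lambda_i$ if $g_i\in\{1,2\}$. For $g_i\ge3$ and $w_i<\ell\le g_i$, we check that $(\ell-w_i)\,y(\ell,g_i)/(1-\eta)\le q_i$.
\begin{itemize}
\item If $\ell\le2$ and $w_i=0$, the left side is at most $1.02$, and $q_i=\frac{39}{40}+\frac1{40p}>1.03$.
\item If $\ell=2$ and $w_i=1$, the left side is $0.51$, and $q_i\ge\frac{39}{40}\cdot\frac23=0.65$.
\item If $\ell\ge3$, use $(\ell-w_i)/\ell\le\lambda_i$, Lemma~\ref{lem:theta}, and $1.02\cdot\frac{20}{9}<\frac1{0.44}\le\frac1p$.
\end{itemize}
Hence \eqref{eq:total} applies.

\smallskip
\textbf{Case 2:} $p>0.44$. Here we let every voter pay, by setting
\[
y(\ell,g)=\frac{2\min\{g+\frac12,\ \ell\}}{3\ell^2}.
\]
These prices sum to $\frac13$ over $g<\ell$ and to $\frac23$ over $\ell\le g<2\ell$, so they form a tariff. The charge for $g_i=0$ is $\frac13$.

For $g\ge1$ and fixed $\ell$, consider the affine function $w\mapsto(\ell-w)\,y(\ell,g)$. At $w=0$, it is at most $\frac23$. At $w=g$, it is at most $\frac14$: it is nonpositive if $g\ge\ell$, it equals $\frac14$ if $(\ell,g)=(2,1)$, and for $\ell\ge3$ it is at most $(\ell+\frac12)^2/(6\ell^2)<\frac14$ by the AM--GM inequality. Since $w_i=(1-\lambda_i)g_i$ and $\lambda_i\le\frac{40}{39}q_i$, we get
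\[
\chi(w_i,g_i)\le\tfrac14+\tfrac5{12}\lambda_i\le\tfrac14+0.43\,q_i .
\]
By Lemma~\ref{lem:order}, the total is at most
\[
\tfrac13U+(k-U)\bigl(\tfrac14+0.43p\bigr)\le k\bigl(\tfrac14+0.43p\bigr)\le s-0.0008k\le s-\sigma(s).\qedhere
\]
\end{proof}

For small $s$, the $\sigma(s)$ spare seats are too few for Lemma~\ref{lem:exchange}. In that range, however, part (a) lets us keep every repair we have made. Combining the two regimes gives our main result.

\begin{theorem}\label{thm:two}
There is a constant $k_0$ such that, in every instance with $k\ge k_0$, any two EJR committees are connected in $2$-EJR.
\end{theorem}
\begin{proof}
Let $\varepsilon=k^{-1/2}$ and $s_0=\lfloor k/(200h_k)\rfloor$. Then $r=O(\sqrt k\log k)$ and $\sigma(s_0)=\Omega(k/\log^2k)$. We can thus choose $k_0$ such that, for all $k\ge k_0$,
\begin{equation}\label{eq:room}
\sigma(s_0)\ge2\varepsilon k+3r+1 .
\end{equation}
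We link $W$ to a prescribed completion of the empty set in three stages.

\smallskip
\textbf{Stage 1: accumulating repairs.}
Let $B_0=\emptyset$. For $s=1,\dots,s_0$, start from $W_s\cup B_{s-1}$ and make repairs in any order until $2$-EJR holds. Let $B_s$ consist of all repairs made so far, in chronological order, and let $V_s=W_s\cup B_s$.

A repair of a set is also a repair of its subsets, and $W_s\subseteq W_{s'}$ for $s'\le s$. So $B_s$ is a valid sequence of repairs starting from $W_s$. By Lemma~\ref{lem:budget}(b), with the tariff of Lemma~\ref{lem:spare}(a) for this $s$, every prefix $B'$ of $B_s$ satisfies
\begin{equation}\label{eq:prefix}
|B'|+\Phi(W_s\cup B')\le\Phi(W_s)\le s-\sigma(s).
\end{equation}
In particular, $|V_s|\le k$. Moreover, $V_{s-1}\setminus V_s$ contains at most the member just deleted from $W$, so $V_{s-1}$ and $V_s$ are adjacent. Hence $W=V_0$ is linked to $V_{s_0}$, which is its own completion.

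\smallskip
\textbf{Stage 2: releasing the repairs.}
Let $H=W_{s_0}\cup B'$ for a prefix $B'$ of $B_{s_0}$. By Lemma~\ref{lem:budget}(b), \eqref{eq:prefix}, and \eqref{eq:room},
\[
|H|+b(H)\le k-s_0+|B'|+\Phi(H)\le k-\sigma(s_0)\le k-3r-1 .
\]
Shortening $B'$ one candidate at a time and applying Lemma~\ref{lem:exchange}, we link $V_{s_0}$ to a completion of $W_{s_0}$.

\smallskip
\textbf{Stage 3: deleting the rest of $W$.}
For $s_0<s\le k$, take the tariff of Lemma~\ref{lem:spare}(b). By Lemma~\ref{lem:budget}(a) and \eqref{eq:room},
\[
|W_s|+b(W_s)\le k-\sigma(s)+2\varepsilon k\le k-3r-1 .
\]
By Lemma~\ref{lem:exchange}, every completion of $W_{s-1}$ is linked to every completion of $W_s$. We thus reach any prescribed completion of $W_k=\emptyset$.

The blocks depend only on $k$, so the same completion can be prescribed for both given committees. Observation~\ref{obs:link} finishes the proof.
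\end{proof}

\begin{corollary}
For all $k\ge k_0$, we have $2-5/\sqrt k\le\alpha^*(k)\le2$. In particular, $\alpha^*(k)$ tends to $2$.
\end{corollary}

\section{Conclusion and Future Work}

We asked how much proportionality must be given up when moving between EJR committees by swaps. For large committees, the answer is the factor $2$, the same as for JR, and for every committee size it is at most $3$. The argument rests on affordable completions: payments bound the number of seats that proportionality needs, and the other seats are free for rearranging the committee.

We highlight three questions. First, does the factor $2$ suffice for $k<k_0$? Better constants would lower $k_0$, but a proof for all $k$ would have to avoid the spare seats required by Lemma~\ref{lem:exchange}. Second, our proof of Theorem~\ref{thm:two} gives no polynomial bound on the number of swaps, and it would be interesting to know whether one holds. Third, one can ask the same question for EJR+ \citep{BrPe23}. There, a deleted member of the initial committee can itself witness a violation, and Observation~\ref{obs:pay} does not cover such violations.

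\end{document}
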